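\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dd}{\,\der}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\dummy}{{\,\cdot\,}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title[Global reconstruction from sphere data]{Global reconstruction from sphere data in Finsler geometry, with and without travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
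In Dix's inverse problem one observes pieces of wave fronts of point sources in a small open set.
We show that this sphere data determines a complete fiberwise analytic Finsler manifold exactly up to a common isometric cover, and that for reversible metrics the travel times can be discarded if the manifold does not refocus.
Neither analyticity nor the absence of refocusing can be dropped: a smooth Finsler metric on~$S^3$ can have the same sphere data as a Riemannian metric on $S^2\times S^1$, and non-isometric Riemannian spheres can have the same wave fronts.
\end{abstract}

\maketitle

\section{Introduction}

Can the whole of a Finsler manifold be recovered from the pieces of spheres that pass through a small open subset?
We show that the answer is yes, up to covering, if the metric is analytic on each tangent space, and no if it is merely smooth.

The question goes back to Dix~\cite{dix}.
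Point sources fill an elastic body, and an array records the passing wave fronts without being told where they come from.
For the fastest waves in an anisotropic medium these fronts are spheres of a Finsler metric, and their radii are the travel times.
For a natural source the origin time is usually unknown, so we also ask what the shapes of the fronts reveal without the radii.

Theorem~\ref{thm:local} describes exactly when two complete smooth Finsler manifolds have the same sphere data.
Theorem~\ref{thm:global} recovers the universal cover in the fiberwise analytic class, and theorem~\ref{thm:smooth} shows that outside this class even its homotopy type is undetermined.
Theorem~\ref{thm:fronts} removes the travel times under a condition that generic Riemannian metrics satisfy, and theorem~\ref{thm:lens} shows that some such condition is needed.

\subsection{Earlier results}

Our starting point is the work of de Hoop, Ilmavirta, and Lassas~\cite{dHIL}.
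Their main theorem states that sphere data determines the curvature operator and the Jacobi fields, in a parallel frame, along each geodesic arriving at the measurement set.
They deduce the fundamental tensor in surface normal coordinates.
They point out that this does not give the Finsler function on any open set of directions, and they leave the global problem aside.
For Riemannian manifolds and known travel times, the universal cover was determined by de Hoop, Holman, Iversen, Lassas, and Ursin~\cite{dHHILU}.
Both papers solve a nonlinear ODE system along a geodesic.
We use instead the foliation of phase space formed by the rays that share a source.
Its linearization along one ray is the Jacobi curve studied in~\cite{AZ}.

The use of fiberwise analyticity to reach unobserved directions comes from the work of de Hoop, Ilmavirta, Lassas, and Saksala on boundary distance data~\cite{dHILS}.
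To our recollection, the possibility of globalizing sphere data under this hypothesis has been mentioned in lectures by Ilmavirta, but we know of no published proof.
Boundary distance data determines the differentiable structure without any analyticity~\cite{dHILS}, and theorem~\ref{thm:smooth} shows that sphere data is different in this respect.
Gluing germs into a manifold and applying the Hopf--Rinow argument to it is a known device.
It appears, for example, in the solution of Ambrose's problem for Riemannian manifolds by Lytchak and Petrunin~\cite{LP}, whose theorem we do not use.

Sources with unknown origin times have been studied on Riemannian manifolds through distance difference functions~\cite{LS} and through exit directions of geodesics~\cite{LSZ}.
In those works all observations of one source are grouped together, which is not the case here.
We borrow from~\cite{LSZ} the idea of using a genericity theorem of Kupka, Peixoto, and Pugh~\cite{KPP}.
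As far as we know, theorems~\ref{thm:fronts} and~\ref{thm:lens} are new even in Riemannian geometry.

\subsection{The geometric setting}

\subsubsection{Finsler geometry}

Our Finsler manifolds $(M,F)$ are connected, have no boundary, and have dimension $n\geq2$.
The function~$F$ is smooth on $TM\setminus0$ and its fundamental tensor~$g_v$ is positive definite.
It is \emph{reversible} if $F(-v)=F(v)$ for all~$v$, and \emph{fiberwise analytic} if it is real-analytic on each $T_xM\setminus0$.
No analyticity in~$x$ is required, so every smooth Riemannian metric is fiberwise analytic.

We write $\pi\colon SM\to M$ for the unit sphere bundle, $\phi_t$ for the geodesic flow, $G$ for its generator, and $\gamma_v(t)=\pi(\phi_tv)$.
An oriented hypersurface~$\Sigma$ has a unique positively oriented unit normal~$\nu$, characterized by $g_\nu(\nu,T\Sigma)=0$.
We regard $\nu(\Sigma)$ as a submanifold of~$SM$ of dimension $n-1$.
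We shall use the Gauss lemma and the discreteness of conjugate points along a geodesic; see~\cite{BCS}.

We call~$M$ \emph{complete} if every geodesic extends to all negative times.
The Hopf--Rinow theorem \cite[Theorem~6.6.1]{BCS}, applied to the reversed metric, says that this holds as soon as it holds for the geodesics through one point, and that the balls $\{y;d_F(y,x)\leq r\}$ are then compact.
It follows that a local isometry from a complete manifold is a covering map.
Indeed, when a $C^1$ path is lifted backwards from its endpoint, the lift stays in such a ball and can therefore be continued.

\subsubsection{The source map}

Let $U\subset M$ be open.
A ray that is observed with velocity $v\in SU$ after travelling for a time~$t$ was emitted at the point
\begin{equation}
p(v,t)=\gamma_v(-t)=\pi(\phi_{-t}v).
\end{equation}
We call~$p$ the \emph{source map}.
For each~$t$ the map $p(\dummy,t)$ is a submersion.
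We denote by $L(v,t)$ the germ at~$v$ of its level set.
This is the germ of the $(n-1)$-dimensional manifold $\phi_t(S_yM)$, where $y=p(v,t)$.

\subsection{The inverse problem}

\subsubsection{Sphere data}

We use the data of~\cite{dHIL}.

\begin{definition}
A \emph{visible smooth sphere} of radius $t>0$ and center $y\in M$ is a hypersurface $\Sigma=\{\gamma_u(t);u\in O\}\subset U$, where $O\subset S_yM$ is open and connected and $u\mapsto\gamma_u(t)$ is an embedding of~$O$.
It is oriented by the vectors~$\dot\gamma_u(t)$.
The \emph{sphere data} is the set of all such pairs $(\Sigma,t)$.
The \emph{front data} is the set of all such~$\Sigma$, with the radii forgotten.
\end{definition}

Let $U_i\subset M_i$, $i=1,2$, be non-empty open sets and $\psi\colon U_1\to U_2$ a diffeomorphism.
The manifolds have \emph{the same} sphere data or front data if $\Sigma\mapsto\psi(\Sigma)$ is a bijection between the corresponding sets, preserving the radii in the case of sphere data.
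When~$\psi$ is an isometry, we use it to identify both sets with one set~$U$.
The source maps~$p_1$ and~$p_2$ are then both defined on the open set
\begin{equation}
W=\{(v,t)\in SU\times(0,\infty);\ \gamma_v^1\text{ and }\gamma_v^2\text{ are defined on }[-t,0]\}.
\end{equation}

\subsubsection{Theorems}

Our first theorem needs neither analyticity nor any assumption on conjugate points.

\begin{theorem}
\label{thm:local}
Let $(M_i,F_i)$ be Finsler manifolds and $\psi\colon U_1\to U_2$ an isometry between open subsets.
Consider the following conditions:
\begin{enumerate}
\item[(i)] The manifolds have the same sphere data.
\item[(ii)] For every $(v,t)\in W$ there is a diffeomorphism~$f$ from a neighborhood of $p_1(v,t)$ onto a neighborhood of $p_2(v,t)$ so that $p_2=f\circ p_1$ near $(v,t)$.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}, and the two are equivalent if both manifolds are complete.
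The germ $f_{v,t}$ of~$f$ is unique, and $F_2\circ\der f=F_1$ in a conic neighborhood of $\dot\gamma^1_v(-t)$ in $TM_1\setminus0$.
\end{theorem}

Thus the data gives the Finsler function itself near every visible direction.
Both theorems of~\cite{dHIL} follow; see remark~\ref{rmk:old}.
Our main theorem is the following global statement.

\begin{theorem}
\label{thm:global}
Let $(M_i,F_i)$ be fiberwise analytic Finsler manifolds, with~$M_1$ complete, and let $\psi\colon U_1\to U_2$ be an isometry between connected open subsets.
The manifolds have the same sphere data if and only if there are a Finsler manifold~$X$, locally isometric covering maps $q_i\colon X\to M_i$, and an open embedding $\iota\colon U_1\to X$ so that
\begin{equation}
q_1\circ\iota=\id
\quad\text{and}\quad
q_2\circ\iota=\psi.
\end{equation}
In that case the universal covers are isometric, and if both manifolds are simply connected, then~$\psi$ extends to an isometry $M_1\to M_2$.

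If both metrics are reversible, it is enough to assume that~$\psi$ is a diffeomorphism.
\end{theorem}

Without analyticity one can obviously alter~$F$ in directions whose geodesics never reach~$U$.
One might hope that this and coverings are the only ambiguities.
This is false, even when one of the manifolds is Riemannian.

\begin{theorem}
\label{thm:smooth}
For every $n\geq3$ there are a Riemannian metric on $M_1=S^2\times T^{n-2}$ and a smooth reversible Finsler metric on $M_2=S^3\times T^{n-3}$ that have the same sphere data in isometric open subsets.
For $n\geq4$ the same is true with $M_1=S^2\times S^{n-2}$ and with~$M_2$ the non-trivial linear $S^{n-2}$-bundle over~$S^2$.
In neither case are the universal covers homotopy equivalent.
\end{theorem}

We next discard the travel times.
We say that~$M$ \emph{refocuses} if there are $y,z\in M$, $\ell>0$, and a non-empty open set $O\subset S_yM$ so that $\gamma_u(\ell)=z$ for all $u\in O$.

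\begin{theorem}
\label{thm:fronts}
Let $(M_i,F_i)$ be complete, reversible, and fiberwise analytic, and let $\psi\colon U_1\to U_2$ be an isometry between connected open subsets.
Suppose that~$M_1$ does not refocus.
If the manifolds have the same front data, then they have the same sphere data, and so they have a common cover as in theorem~\ref{thm:global}.
\end{theorem}

The condition on refocusing concerns only one of the two manifolds.
It holds if there are no conjugate points.
It also holds for a residual set of smooth Riemannian metrics on any closed manifold, since for such a set at most $2n+2$ geodesics of a given length join any two points \cite[Theorem~1.2]{KPP}.

\begin{theorem}
\label{thm:lens}
For every $n\geq2$ there are two non-isometric smooth Riemannian metrics on~$S^n$ that agree on a ball and have the same front data in that ball.
\end{theorem}

We leave one case open.
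For smooth Finsler surfaces we show that the germs~$f_{v,t}$ need not fit together (remark~\ref{rmk:sheets}), but we do not know whether the data can tell the universal cover~$S^2$ from~$\R^2$.

Theorems~\ref{thm:local} and~\ref{thm:global} are proved in section~\ref{sec:main}, theorem~\ref{thm:fronts} in section~\ref{sec:fronts}, and theorems~\ref{thm:smooth} and~\ref{thm:lens} in section~\ref{sec:examples}.

\subsection{Finsler geometry from seismology}

If the largest eigenvalue of the Christoffel matrix of an elastic medium is simple, then \textit{qP} waves follow a reversible and fiberwise analytic Finsler metric \cite[Section~2]{dHILS}.
The stiffness tensor only needs to be smooth in space.
By theorem~\ref{thm:global}, fronts and travel times recorded on an arbitrarily small open set determine this metric on a complete simply connected medium, among all such media and up to a change of coordinates.
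By theorem~\ref{thm:fronts} the origin times are not needed if the metric is known at the array and the medium does not refocus.

\section{Proof of the main theorem}
\label{sec:main}

\subsection{Spheres as level sets of the source map}

\begin{lemma}
\label{lma:level}
A connected oriented embedded hypersurface $\Sigma\subset U$ is a visible smooth sphere of radius $t>0$ if and only if $p(\dummy,t)$ is defined and constant on~$\nu(\Sigma)$.
In that case the germ of $\nu(\Sigma)$ at each of its points~$v$ is $L(v,t)$.
If $v\in SU$ and $\gamma_v(-t)$ is not conjugate to~$\gamma_v(0)$, then there is such a sphere with $v\in\nu(\Sigma)$.
\end{lemma}

\begin{proof}
For a visible smooth sphere the Gauss lemma gives $\nu(\Sigma)=\phi_t(O)$, which is an open subset of a level set of $p(\dummy,t)$.
Conversely, suppose $p(\dummy,t)=y$ on $\nu(\Sigma)$.
Then $\phi_{-t}\circ\nu$ is an injective immersion of~$\Sigma$ into~$S_yM$.
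The dimensions agree, so it is a diffeomorphism onto a connected open set~$O$, and its inverse is $u\mapsto\gamma_u(t)$.
For the last claim, take for~$O$ a small neighborhood of~$\phi_{-t}v$ in its fiber.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:local}]
We have $p_i(\phi_sv,t+s)=p_i(v,t)$ for small~$s$, and the two flows agree as long as the geodesic stays in~$U$.
Counting dimensions, we find
\begin{equation}
\label{eq:kernel}
\ker\der p_i(v,t)=\R\,(G(v),1)\oplus\big(T_vL_i(v,t)\times\{0\}\big).
\end{equation}

Assume (i).
If $\gamma^1_v(-t)$ is not conjugate to $\gamma_v^1(0)$, then lemma~\ref{lma:level} provides a visible smooth sphere of~$M_1$ with radius~$t$ and normal~$v$.
It is also a visible smooth sphere of~$M_2$ with the same radius, so $L_1(v,t)=L_2(v,t)$.
Such points $(v,t)$ are dense in~$W$.
Both maps~$p_i$ are submersions, so~\eqref{eq:kernel} and continuity give
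\begin{equation}
\label{eq:same-kernel}
\ker\der p_1=\ker\der p_2
\quad\text{on all of }W.
\end{equation}
Near any point of~$W$, choose a chart in which~$p_1$ is the projection of a product of two balls onto the first factor.
By~\eqref{eq:same-kernel} the map~$p_2$ is independent of the second factor, so $p_2=f\circ p_1$ with~$f$ smooth.
Since~$p_2$ is a submersion, $f$ is a local diffeomorphism.
This is (ii), and the germ of~$f$ is unique because~$p_1$ is open.

Differentiating $p_2=f\circ p_1$ in~$t$ gives $\phi^2_{-t}v=\der f(\phi^1_{-t}v)$.
As~$v$ varies, the vectors $\phi^1_{-t}v$ fill an open subset of~$SM_1$.
Hence $F_2\circ\der f=F_1$ on this set and on the cone over it.

Finally, assume (ii) and completeness, so that $W=SU\times(0,\infty)$.
Then $p_1(\dummy,t)$ and $p_2(\dummy,t)$ are constant on the same connected subsets of~$SU$, and lemma~\ref{lma:level} gives (i).
\end{proof}

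\begin{remark}
\label{rmk:old}
One map~$f$ represents $f_{v,t}$ for all $(v,t)$ in an open set, and $f_{v,t}$ is the germ of~$\psi$ when $\gamma_v^1([-t,0])\subset U$.
The fundamental tensor, the covariant derivative, and the curvature operator along a geodesic depend only on~$F$ near its velocity vectors.
The differentials of the germs $f_{v,t}$ along~$\gamma_v^1$ therefore carry parallel frames to parallel frames and intertwine the curvature operators.
This is the main theorem of~\cite{dHIL}.
Their second theorem follows by restricting $p_2=f\circ p_1$ to $\nu(\Sigma)\times(0,\infty)$.
\end{remark}

\subsection{The metric in the measurement set}

The Riemannian case of the next lemma is contained in \cite[Proposition~2]{dHHILU}.

\begin{lemma}
\label{lma:psi}
If two reversible Finsler manifolds have the same sphere data through a diffeomorphism $\psi\colon U_1\to U_2$, then~$\psi$ is an isometry.
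\end{lemma}

\begin{proof}
Let $x\in U_1$.
For small $r>0$ the whole sphere of radius~$r$ about~$x$ is a visible smooth sphere.
Its image under~$\psi$ is a compact visible smooth sphere of radius~$r$, hence the whole sphere about some point~$x_r$.
The distance from~$x_r$ to~$\psi(x)$ is $\mathcal O(r)$.
In a chart, $(x_r-\psi(x))/r$ converges to a vector~$b$ along some sequence $r\to0$.
Rescaling the spheres by~$1/r$ gives $\der\psi(S_xM_1)=b+S_{\psi(x)}M_2$.
Both unit spheres are compact and symmetric about the origin, so $b=0$.
\end{proof}

Reversibility is needed here: a small translation of the unit ball of a norm on~$\R^n$ does not change the sphere data.

\subsection{Proof of theorem~\ref{thm:global}}

\begin{proof}[Proof of theorem~\ref{thm:global}]
By lemma~\ref{lma:psi} we may assume that~$\psi$ is an isometry.
(If $X$ exists, this is automatic.)
If the common cover exists, then~$X$ and~$M_2$ are complete and $p_i=q_i\circ p_X$, where~$p_X$ is the source map of~$\iota(U_1)\subset X$.
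Condition (ii) of theorem~\ref{thm:local} then holds with the local branches of $q_2\circ q_1^{-1}$, so the data agree.
We now assume that the data agree and construct~$X$.

{\bfseries Step 1: Local isometries along the rays.}
Each $v\in SU$ is normal to visible smooth spheres of~$M_1$ with arbitrarily large radii.
These are also spheres of~$M_2$, so~$\gamma_v^2$ is defined for all negative times and $W=SU\times(0,\infty)$.

Let~$f$ represent $f_{v,t}$.
For every~$y$ near $p_1(v,t)$, the functions $F_2\circ\der f_y$ and~$F_1$ are analytic on the connected set $T_yM_1\setminus0$, and they agree on an open subset by theorem~\ref{thm:local}.
They therefore agree everywhere, and $f_{v,t}$ is the germ of a local isometry.

{\bfseries Step 2: The space of germs.}
Give the set of all germs of local isometries from~$M_1$ to~$M_2$ the sheaf topology.
The maps~$q_1$ and~$q_2$ that send a germ to its base point and to its value are local homeomorphisms.

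This space is Hausdorff.
Indeed, suppose two germs cannot be separated.
Then they have the same base point, and their representatives on a connected neighborhood agree on some open subset.
The set where two local isometries agree to first order is closed, and it is open because isometries commute with the exponential maps.
So the representatives coincide.

Let $\iota(x)$ be the germ of~$\psi$ at~$x$, and let~$X$ be the connected component containing $\iota(U_1)$.
It is second countable by the Poincar\'e--Volterra theorem.
We give it the smooth structure and the metric pulled back by~$q_1$.
Then both~$q_1$ and~$q_2$ are local isometries.

{\bfseries Step 3: Completeness.}
Fix $x\in U_1$ and let $v\in S_xM_1$.
Put $c(0)=\iota(x)$ and $c(-t)=f_{v,t}$ for $t>0$.
By the first sentence of remark~\ref{rmk:old}, this is a continuous curve $(-\infty,0]\to X$.
Since $q_1\circ c=\gamma_v^1$, it is a geodesic.
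Thus every geodesic through~$\iota(x)$ extends to all negative times.
By the Hopf--Rinow theorem~$X$ is complete, and so~$q_1$ and~$q_2$ are covering maps.
If both manifolds are simply connected, then $q_2\circ q_1^{-1}$ is the required extension of~$\psi$.
\end{proof}

\section{Unknown travel times}
\label{sec:fronts}

A front of~$M_2$ is now a front of~$M_1$ with a possibly different radius.
The difference of the radii is not known to be continuous or even locally bounded, and this is the main difficulty.

\begin{proof}[Proof of theorem~\ref{thm:fronts}]
The germs $L_1(v,s)$ are defined for all $s\in\R$, and $W=SU\times(0,\infty)$.

{\bfseries Step 1: The delay.}
We claim that for each $(v,t)\in W$ there is a unique $\tau(v,t)\in\R$ with
\begin{equation}
\label{eq:delay}
L_2(v,t)=L_1(v,t+\tau(v,t)).
\end{equation}
If $L_1(v,s)=L_1(v,s')$ with $s<s'$, then $\phi^1_{s'-s}$ maps an open subset of the unit sphere at $p_1(v,s')$ into the unit sphere at $p_1(v,s)$.
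This would mean that~$M_1$ refocuses, so~$\tau$ is unique.

For existence, choose $s\in[0,t)$ so that $\gamma^2_v([-s,0])\subset U$ and $\gamma_v^2(-s)$ is not conjugate to $\gamma_v^2(-t)$.
Let $v'=\phi_{-s}v$.
By lemma~\ref{lma:level}, $L_2(v',t-s)$ is a germ of $\nu(\Sigma)$ for some front~$\Sigma$ of~$M_2$.
As~$\Sigma$ is also a front of~$M_1$, this germ equals $L_1(v',t')$ for some~$t'$.
Applying~$\phi_s$ gives $L_2(v,t)=L_1(v,t'+s)$.

{\bfseries Step 2: The delay as a function of the source.}
Near any point of~$W$, choose a chart $B\times A$ in which~$p_2$ is the projection to~$B$.
Here $B\subset M_2$ is a coordinate ball and $A\subset\R^n$ is a ball.
For $\sigma\in\R$ write $P_\sigma(v,t)=p_1(v,t+\sigma)$.

A neighborhood of $(v,t)$ in its slice $\{y\}\times A$ consists of the points $(\phi_sv',t+s)$ with $v'\in L_2(v,t)$ and~$s$ small.
At such a point~$P_\sigma$ equals $p_1(v',t+\sigma)$.
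Hence $\sigma=\tau(v,t)$ if and only if~$P_\sigma$ is constant near $(v,t)$ on the slice.
It follows that~$\tau$ is locally constant, and so constant, on each slice.
We may thus write $\tau=\tau(y)$, and
\begin{equation}
\sigma=\tau(y)
\iff
P_\sigma\text{ is constant on }\{y\}\times A.
\end{equation}
The condition on the right is closed in $(y,\sigma)$, so the graph of~$\tau$ is closed in $B\times\R$.

{\bfseries Step 3: A bounded delay is locally constant.}
Suppose~$\tau$ is bounded on an open set $B'\subset B$.
Having a closed graph, it is continuous there.

To see that it is smooth, consider the map
\begin{equation}
\Gamma(v,s)=T_vL_1(v,s)=\der\phi^1_s(\ker\der\pi)
\end{equation}
from $SU\times\R$ into the bundle of $(n-1)$-planes tangent to~$SU$.
If~$Y$ is a vertical vector field on~$SM_1$, then in local coordinates $\der\pi[Y,G]$ has the same components as~$Y$.
So $\partial_s\Gamma\neq0$, and~$\Gamma$ is an immersion.
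By~\eqref{eq:delay}, the composition of~$\Gamma$ with the continuous map $(v,t)\mapsto(v,t+\tau)$ is the smooth map $(v,t)\mapsto T_vL_2(v,t)$.
Therefore~$\tau$ is smooth on~$B'$.

Let $f(y)$ be the value of $P_{\tau(y)}$ on $\{y\}\times A$.
The map $f\colon B'\to M_1$ is smooth and satisfies $f(p_2(v,t))=p_1(v,t+\tau(p_2(v,t)))$.
Differentiation in~$t$ gives
\begin{equation}
\label{eq:df}
\der f(u)=(1-\der\tau(u))\,u',
\qquad
u=\phi^2_{-t}v,
\quad
u'=\phi^1_{-t-\tau}v.
\end{equation}
Fix $y\in B'$ and a point $(v,t)$ of its slice, and let~$v$ vary in $L_2(v,t)$.
Then~$u$ ranges over an open subset of $S_yM_2$, and $u\mapsto u'$ is a diffeomorphism onto an open subset of $S_{f(y)}M_1$.
By strict convexity, the set where $\der\tau(u)=1$ has empty interior in~$S_yM_2$.
The range of~$\der f_y$ thus contains an open subset of $S_{f(y)}M_1$, and~$\der f_y$ is invertible.

By~\eqref{eq:df} and the reversibility of~$F_1$, the identity
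\begin{equation}
F_1(\der f(u))^2=(F_2(u)-\der\tau(u))^2
\end{equation}
holds on an open cone in~$T_yM_2$.
Both sides are analytic on $T_yM_2\setminus0$, so it holds for all~$u$.
Subtracting the same identity at~$-u$ gives $4F_2(u)\,\der\tau(u)=0$.
Thus $\der\tau=0$ on~$B'$.

{\bfseries Step 4: The delay is locally bounded.}
Let $Z\subset B$ be the relatively closed set of points near which~$\tau$ is unbounded, and suppose $Z\neq\emptyset$.
The sets $\{\abs\tau\leq k\}$, $k\in\mathbb N$, are closed because the graph is closed.
By Baire's theorem there are~$k$ and an open ball $B'\subset B$ meeting~$Z$ so that $\abs\tau\leq k$ on $Z\cap B'$.

Given $y\in B'\setminus Z$, follow a line segment from~$y$ towards a point of $Z\cap B'$, and let~$z$ be the first point of~$Z$ on it.
By step~3, $\tau$ is constant on $[y,z)$.
Since the graph is closed, $\tau(y)=\tau(z)$.
Hence $\abs\tau\leq k$ on all of~$B'$, which contradicts $Z\cap B'\neq\emptyset$.

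We have shown that~$\tau$ is locally constant on~$W$.
For each~$v$ it vanishes when~$t$ is small, so it vanishes identically.
Now~\eqref{eq:delay} and~\eqref{eq:kernel} give~\eqref{eq:same-kernel}, from which we obtained condition (ii) of theorem~\ref{thm:local}.
The sphere data therefore agree.
\end{proof}

\section{Counterexamples}
\label{sec:examples}

Throughout this section~$\chi$ is a smooth function on $[0,\infty)$ that equals~$1$ on $[0,2]$ and~$0$ on $[3,\infty)$, and $\chi(\infty)=0$.

\subsection{Smooth metrics}

Condition (ii) allows different germs $f_{v,t}$ at the same point of~$M_1$.
This already happens in a simple example.

\begin{remark}
\label{rmk:sheets}
Let~$F_1$ be the round metric on~$S^n$, $n\geq2$, and~$U$ a small cap at the north pole.
Geodesics through~$U$ cross a small ball~$D$ on the equator in nearly northward or nearly southward directions.
Let $f\neq\id$ be a diffeomorphism supported in~$D$ and $C^\infty$-close to the identity.
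With a cutoff in the direction, define a Finsler metric~$F_2$ that equals $f_*F_1$ near the northward directions, and equals~$F_1$ near the southward directions and outside~$D$.
Condition (ii) holds, with the map~$f$ on northward crossings of~$D$ and the identity elsewhere.
So the sphere data agree, but no single map~$\Psi$ satisfies $p_2=\Psi\circ p_1$.
In particular, no diffeomorphism extending~$\psi$ preserves the metric in all visible directions.
\end{remark}

To change the topology we let the germs be local trivializations of a fiber bundle.
A non-trivial circle bundle over~$S^2$ has no flat connection.
A Finsler metric, however, can use different connections in different directions, and we shall make all the visible ones flat.

\begin{proof}[Proof of theorem~\ref{thm:smooth}]
{\bfseries Step 1: The base.}
If $h\colon[-1,1]\to(-1,1)$ is smooth and odd with $h(1)=0$, then
\begin{equation}
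g_0=(1+h(\cos r))^2\der r^2+\sin^2r\dd\theta^2
\end{equation}
is a smooth metric on~$S^2$ whose geodesics are all simple, closed, and of length~$2\pi$ \cite[Corollary~4.16]{Besse}.
We take~$h$ not identically zero, non-negative on $[0,1]$, and supported in $\{0.8\leq\abs s\leq0.9\}$.

Fix a point~$o$ on the equator, and let $z\colon S^2\setminus\{o\}\to\C$ be the stereographic projection from~$o$.
Put $D=\{\abs z\geq3\}\cup\{o\}$.
On~$D$ we have $\abs{\cos r}\leq0.6$, so~$g_0$ is round near~$D$.
The following properties hold for $h=0$, and we scale~$h$ to be so small that they persist:
\begin{enumerate}
\item[(a)] Every geodesic through~$o$ meets~$\partial D$ exactly twice per period, and does so transversally.
\item[(b)] No geodesic through~$o$ is tangent to a circle $\abs z=c$ with $1\leq c\leq3$.
\end{enumerate}
Because $h\neq0$, we also have:
\begin{enumerate}
\item[(c)] For every $y\neq o$, some geodesic through~$y$ misses~$o$.
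\end{enumerate}
Suppose (c) fails at~$y$.
Send $u\in S_yS^2$ to the velocity with which~$\gamma_u$ passes through~$o$.
This map $S_yS^2\to S_oS^2$ is injective and has a compact graph, so it is continuous and, as a map between circles, onto.
Thus all geodesics through~$o$ contain~$y$.
Considering the equator and the meridian, we see that~$y$ is antipodal to~$o$.
But a geodesic leaving~$o$ northwards with a small Clairaut constant $c>0$ meets the equator only at~$o$ and at the relative longitude
\begin{equation}
\pi+2\int_{\arcsin c}^{\pi/2}\frac{c\,h(\cos r)}{\sin r\sqrt{\sin^2r-c^2}}\dd r\in(\pi,2\pi).
\end{equation}
This contradiction proves (c).

{\bfseries Step 2: A connection depending on direction.}
Let~$K$ be the compact set of unit vectors over $\{\abs z\leq3\}$ that are tangent to geodesics through~$o$.
We identify tangent vectors~$u$ over~$\C$ with complex numbers and take all arguments in $\R/\pi\Z$.
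Put $O_0=\{\abs z>1\}$ and $\beta_0=\arg z$.
By (b), (c), and compactness, there are open sets $O_1,\dots,O_m\subset\{\abs z<2\}$ covering $\{\abs z\leq1\}$ and constants $\beta_1,\dots,\beta_m$ so that
\begin{equation}
\label{eq:miss}
\arg u\neq\beta_j+\pi/2
\end{equation}
whenever $u\in K$ lies over~$O_j$, for $j=0,\dots,m$.

Let $(\rho_j)$ be a partition of unity on~$\C$ subordinate to $(O_j)$.
Let~$V$ be the set of non-zero vectors over~$\C$ that satisfy~\eqref{eq:miss} for every~$j$ for which $\supp\rho_j$ contains their base point.
This is an open cone with $K\subset V=-V$.
Let $a_j(u)\in(-\pi/2,\pi/2)$ represent $\arg u-\beta_j$, and define the smooth map
\begin{equation}
\vartheta\colon V\to\R/\pi\Z,
\qquad
\vartheta(u)=\arg u-\sum_j\rho_j(z)a_j(u).
\end{equation}
It satisfies $\vartheta(su)=\vartheta(u)$ for real $s\neq0$, and $\vartheta=\arg z$ over $\{\abs z\geq2\}$.

The key property is that~$\vartheta$ is locally a function of the base point alone.
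Indeed, if~$a$ is a local real branch of $\arg u$, then $\vartheta=\sum_j\rho_j(a-a_j)$, and $a-a_j$ is a local real branch of~$\beta_j$.
We call a real function~$\varphi$ of~$z$ a \emph{phase at} $u\in V$ if $\vartheta-\varphi$ is constant near~$u$.
Its germ is unique up to an additive constant.

Put $\eta=\rho_0\dd\arg z$, a smooth one-form on~$\C$, and
\begin{equation}
\label{eq:A}
A(u)=\der\varphi(u)-\eta(u),
\end{equation}
where~$\varphi$ is a phase at $u\in V$.
The function~$A$ is smooth, odd, and homogeneous of degree one, and it vanishes over $\{\abs z\geq2\}$.
Multiply it by an even cutoff, homogeneous of degree zero, that is supported in~$V$ and equals~$1$ on an open cone $V'\supset K$.
We obtain a function~$A$ on $TS^2\setminus0$ with the same properties, and~\eqref{eq:A} holds on~$V'$.

{\bfseries Step 3: The two metrics.}
Let~$N$ be a closed connected Riemannian manifold with an isometric circle action $q\mapsto e^{is}\cdot q$, generated by the vector field~$Y$.
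Let $M_1=S^2\times N$ and $D^+=\{\abs z>2\}\cup\{o\}$.
Form~$M_2$ from $D^+\times N$, with coordinates $(z,q)$, and $\C\times N$, with coordinates $(z,q')$, by the gluing
\begin{equation}
q=\frac z{\abs z}\cdot q'.
\end{equation}
A tangent vector of~$M_2$ has a projection $u\in TS^2$ and a vertical part~$\xi$, given by $\xi=\dot q$ in the first chart and by $\xi=\dot q'+\eta(u)Y$ in the second.
These expressions are compatible with the gluing, and~$Y$ is a well defined vertical field on~$M_2$.

Let $\kappa\colon S^2\to[\frac12,1]$ be smooth and rotationally symmetric about~$o$, equal to~$\frac12$ near~$o$ and to~$1$ outside~$D$.
For $\eps>0$ put $\zeta=\eps\xi$ and
\begin{align}
F_1^2&=\abs u^2+\eps^2\kappa^2\abs{\dot q}^2,
\\
F_2^2&=\abs u^2+\kappa^2\abs{\zeta+\eps\chi(\abs\zeta/\abs u)A(u)Y}^2,
\end{align}
where $\abs u$ is the $g_0$-norm.
As a function of $(u,\zeta)\neq0$ and~$\eps$, the second expression is smooth.
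It is even and homogeneous of degree two in $(u,\zeta)$, and at $\eps=0$ it is a positive definite quadratic form.
By compactness, $F_2$ is a reversible Finsler metric for small~$\eps$.
We fix such an~$\eps$, requiring also $\eps\abs{A(u)}\abs Y\leq\abs u$.

The two metrics agree on $D^+\times N$.
We take $U=\{d(o,\dummy)<\delta\}\times N$, with~$\delta$ so small that $\kappa=\frac12$ on~$U$, and let~$\psi$ be the identity in the first chart.

{\bfseries Step 4: The visible directions.}
We claim that for small~$\delta$ all velocities of $F_1$-geodesics through~$U$ lie in the open cone
\begin{equation}
\mathcal C=T(D^+\times N)\cup\{(u,\dot q);\ u\in V',\ \eps\abs{\dot q}<\abs u\}.
\end{equation}
Consider such a geodesic with unit speed.
Since~$F_1$ is a warped product, $\eps\kappa^2\abs{\dot q}$ is constant along it, and evaluation in~$U$ shows that the constant is at most~$\frac12$.
Outside the interior of~$D$, the projection to~$S^2$ is therefore a $g_0$-geodesic with constant speed $\abs u\geq\sqrt3/2$, and $\eps\abs{\dot q}<\abs u$.

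Over~$D$, rotations about~$o$ are isometries, so the angular momentum~$\mu$ about~$o$ is conserved.
Initially $\abs\mu\leq\delta$.
When the projection leaves~$D$ with $\abs\mu\leq\delta$, it does so along a closed $g_0$-geodesic that passes within distance~$2\delta$ of~$o$.
If~$\delta$ is small, then by compactness all such closed geodesics satisfy (a), and their tangent vectors over $\{\abs z\leq3\}$ lie in~$V'$.
By (a) the closed geodesic meets~$D$ in a single arc of a great circle.
The projection thus re-enters~$D$ at the other end of this arc, with the same value of~$\mu$.
Repeating the argument in both directions of time proves the claim.

{\bfseries Step 5: The data agree.}
We attach to each vector of~$\mathcal C$ a family of \emph{admissible} germs of diffeomorphisms $M_1\to M_2$.
For a vector over~$D^+$, these are the maps $(z,q)\mapsto(z,e^{-is}\cdot q)$, $s\in\R$, in the first chart.
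For a vector $(u,\dot q)$ in the second part of~$\mathcal C$, they are the maps
\begin{equation}
(z,q)\mapsto(z,q'),
\qquad
q'=e^{-i\varphi(z)}\cdot q,
\end{equation}
where~$\varphi$ is a phase at~$u$.
Where both definitions apply they agree, because the phases are then $\arg z+s$.
A map that is admissible at one vector is admissible at all nearby vectors, and the admissible germs at a vector form one orbit under constant rotations of~$N$.
Hence an admissible germ can be continued along any path in~$\mathcal C$.

An admissible map~$f$ satisfies $F_2\circ\der f=F_1$ near the vector in question.
This is clear in the first case.
In the second case, \eqref{eq:A} shows that $\der f(u,\dot q)$ has the vertical part
\begin{equation}
\xi=(e^{-i\varphi})_*\dot q-\der\varphi(u)Y+\eta(u)Y=(e^{-i\varphi})_*\dot q-A(u)Y.
\end{equation}
Thus $\abs\zeta<2\abs u$, so $\chi=1$, and $\abs{\zeta+\eps A(u)Y}=\eps\abs{\dot q}$, as required.

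Given $(v,t)\in W$, continue~$\psi$ backwards along $\dot\gamma_v^1|_{[-t,0]}$, which lies in~$\mathcal C$ by step~4.
This uses finitely many admissible maps, and consecutive ones agree near the points where we switch.
The geodesic equation is local on $TM\setminus0$.
These maps therefore take~$\gamma^1_{v'}$ to~$\gamma^2_{v'}$ for all~$v'$ near~$v$, and the last of them satisfies $p_2=f\circ p_1$ near $(v,t)$.
By theorem~\ref{thm:local} the sphere data agree.

{\bfseries Step 6: The topology.}
Take $N=T^{n-2}$, with the circle rotating the first factor.
The gluing is that of the Hopf fibration, so $M_2=S^3\times T^{n-3}$.
Here $\pi_2(M_1)=\Z$ and $\pi_2(M_2)=0$.

For $n\geq4$ take $N=S^{n-2}$, with the circle rotating one coordinate plane.
This loop generates $\pi_1(SO(n-1))$, so~$M_2$ is the non-trivial bundle.
Both manifolds are closed and simply connected, and $w_2(M_1)=0$ while $w_2(M_2)\neq0$.
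They are therefore not homotopy equivalent.
\end{proof}

\subsection{Refocusing metrics}

We build spheres of revolution in which every ray from the north cap reappears, undistorted, in the south cap.
The caps are found by Abel inversion, as in the classical construction of the Luneburg lens.
Without travel times, the observer cannot tell in which direction a given band of the sphere was crossed.

\begin{proof}[Proof of theorem~\ref{thm:lens}]
{\bfseries Step 1: The metrics.}
Let~$b$ be smooth on $[0,7]$ with $b(7-r)=b(r)$, so that $b(r)=r$ on $[0,1]$, $b\geq1$ on $[1,6]$, and $b=2$ on $[2,5]$.
Let $e\in C_c^\infty(-\frac12,\frac12)$ be non-negative and not even.
For $\omega\in\{\pm1\}^3$ put
\begin{equation}
b_\omega(r)=b(r)+\sum_{j=1}^3e\big(\omega_j(r-j-\tfrac32)\big).
\end{equation}
The sign~$\omega_j$ only affects the \emph{band} $j+1<r<j+2$.
Let~$M_\omega$ be~$S^n$ with the metric
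\begin{equation}
a(r)^2\der r^2+b_\omega(r)^2\der\theta^2,
\qquad
r\in[0,7],\quad\theta\in S^{n-1}.
\end{equation}
Here $a(7-r)=a(r)>0$, with $a=1$ on $[1,6]$ and $a(r)=1+r^2k(r^2)$ on $[0,1]$, where $k\in C_c^\infty([0,1))$ is chosen below.
The metric is smooth at the poles.
The involution $\sigma(r,\theta)=(7-r,-\theta)$ is an isometry $M_\omega\to M_{\bar\omega}$, where $\bar\omega=(-\omega_3,-\omega_2,-\omega_1)$.

{\bfseries Step 2: Perfect focusing.}
A geodesic with Clairaut constant $c\in(0,1)$ oscillates between $r=c$ and $r=7-c$, while~$\theta$ moves along a great circle.
The angle swept between consecutive turning points is
\begin{equation}
\Theta(c)=\int_c^{7-c}\frac{c\,a\dd r}{b_\omega\sqrt{b_\omega^2-c^2}}
=\pi-2c\beta_0(c^2)+2c\int_0^\infty k(c^2+s^2)\dd s,
\end{equation}
where~$\beta_0$ is defined by
\begin{equation}
2c\beta_0(c^2)=2\arcsin c-\int_1^6\frac{c\dd r}{b_\omega\sqrt{b_\omega^2-c^2}}.
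\end{equation}
The function~$\beta_0$ is smooth on $[0,1)$ and independent of~$\omega$.
For small $\delta>0$ let
\begin{equation}
\beta(x)=\chi(x/\delta^2)\beta_0(x),
\qquad
k(x)=-\frac4\pi\int_0^\infty\beta'(x+s^2)\dd s.
\end{equation}
Integration in polar coordinates gives $\int_0^\infty k(x+s^2)\dd s=\beta(x)$.
Moreover, $k$ is supported in $[0,3\delta^2]$ and $\abs k\leq C/\delta$.
Hence $\abs{a-1}\leq3C\delta$, and we fix~$\delta$ so small that $a>0$.
Now $\Theta(c)=\pi$ for $0<c<\delta$.

The time $\ell(c)$ between consecutive turning points is independent of~$\omega$ and satisfies
\begin{equation}
\ell(c)-c\,\Theta(c)=\int_c^{7-c}a\sqrt{1-c^2/b_\omega^2}\dd r.
\end{equation}
The derivative of the right-hand side is $-\Theta(c)$.
So $\ell'=c\,\Theta'=0$, and~$\ell$ is constant on $(0,\delta)$.

Let $U=\{r<\delta\}$.
Every geodesic through~$U$ has $c<\delta$.
The velocities at consecutive turning points are related by~$\der\sigma$, and~$\sigma$ is an isometry between the two caps of~$M_\omega$.
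Hence $\phi_{-\ell}=\der\sigma$ on~$SU$, the case $c=0$ following by continuity.
For the source maps this means that
\begin{equation}
\label{eq:shift}
p_\omega(v,t+\ell)=\sigma(p_{\bar\omega}(v,t)).
\end{equation}

{\bfseries Step 3: The fronts.}
Let $\mathcal F(\omega)$ be the set of visible smooth spheres of~$M_\omega$ with radius in $(0,\ell]$.
By~\eqref{eq:shift} and lemma~\ref{lma:level}, the front data of~$M_\omega$ is $\mathcal F(\omega)\cup\mathcal F(\bar\omega)$.

During the time interval $[-\ell,0]$, a geodesic~$\gamma_v$ with $v\in SU$ crosses each band once, with~$r$ monotone.
The time and the angle needed to cross band~$j$ are integrals of functions of $b_\omega(r)$ and~$c$ over the band, so they do not depend on~$\omega_j$.
Consequently, for $0<t\leq\ell$ we have $p_\omega(v,t)=p_{\omega'}(v,t)$ unless $p_\omega(v,t)$ lies in a band~$j$ with $\omega_j\neq\omega_j'$.
By lemma~\ref{lma:level}, a sphere in $\mathcal F(\omega)$ with its center in band~$j$ belongs to $\mathcal F(\omega')$ whenever $\omega'_j=\omega_j$.
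A sphere with its center in no band belongs to every $\mathcal F(\omega')$.

Take $\omega=(1,1,1)$ and $\omega'=(1,-1,1)$.
Then $\bar\omega=-\omega$ and $\bar\omega'=-\omega'$, so each of the pairs $\{\omega,\bar\omega\}$ and $\{\omega',\bar\omega'\}$ has both signs in every band.
Therefore $\mathcal F(\omega)\cup\mathcal F(\bar\omega)=\mathcal F(\omega')\cup\mathcal F(\bar\omega')$, and the front data agree.

{\bfseries Step 4: The metrics are not isometric.}
Consider the orbit of a pole under the identity component of the isometry group.
Its tangent space at the pole is $SO(n)$-invariant, so the orbit is a point or the whole sphere.
The metric is flat for $2\delta<r<1$, and~$S^n$ has no flat metric, so the orbit is a point.
The poles are thus exactly the common fixed points of the identity component.

An isometry $M_\omega\to M_{\omega'}$ must therefore map poles to poles.
Comparing the volumes of the distance spheres about them gives $b_{\omega'}=b_\omega$ or $b_{\omega'}=b_{\bar\omega}$.
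Both are false, because~$e$ is not even.
\end{proof}

\end{document}
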